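\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\vol}{vol}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\numberwithin{equation}{section}

\begin{document}

\title[Computation of the volume spectrum]{On the computation of the volume spectrum and its Weyl constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A basic problem of min-max theory is to determine the volume spectrum of a Riemannian manifold and the universal constant in its Weyl law. We solve the algorithmic form of this problem in every dimension: each width, and the Weyl constant, can be computed to any prescribed accuracy.
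\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $\omega_1(M)\le\omega_2(M)\le\cdots$ be the volume spectrum of a closed Riemannian $n$-manifold $M$, $n\ge2$. Liokumovich, Marques and Neves \cite{LMN} proved Gromov's conjecture that there is a constant $a(n)$ such that, for every $M$,
\begin{equation}\label{weyl}
\lim_{p\to\infty}\omega_p(M)\,p^{-1/n}=a(n)\vol(M)^{(n-1)/n}.
\end{equation}
We prove the following.

\begin{theorem}\label{main}
i) There is an algorithm which, given a compact connected piecewise flat manifold $P$ with rational squared edge lengths, an integer $p\ge1$ and a rational $\epsilon>0$, finds $\omega_p(P)$ to within $\epsilon$. The same holds for a closed smooth Riemannian manifold given by piecewise flat approximations.

ii) There is an algorithm which, given $n\ge2$ and a rational $\epsilon>0$, finds $a(n)$ to within $\epsilon$. Indeed there is a constant $C_n$, computable from $n$, such that for every integer $m\ge2$
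$$0\le a(n)-\omega_p([0,1]^n)\,p^{-1/n}\le \frac{C_n}{m},\qquad\text{where } p=m^{4n^3m^{2n}}.$$
\end{theorem}

\begin{remarks}
The spectrum goes back to Gromov \cite{Gr}, and its order of growth was found by Gromov and Guth \cite{Gr}, \cite{Gu}. Their upper and lower bounds differ by a constant factor. Chodosh and Mantoulidis \cite{CM} determined the spectrum of the round $2$-sphere and deduced that $a(2)=\sqrt\pi$. To our knowledge $a(n)$ is unknown for every $n\ge3$, and no procedure was known for approximating it, or the widths of a general manifold, with a guaranteed error.

There are two obstacles. First, $\omega_p$ is an infimum over families of unbounded complexity. It is known to be a limit of Allen--Cahn min-max values \cite{De}, but a limit without a rate does not give an algorithm. Second, the limit \eqref{weyl} comes from a superadditivity inequality. This yields lower bounds converging to $a(n)$, but does not tell when one of them is close. The new point in ii) is a matching upper bound.
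\end{remarks}

\noindent\emph{Idea of Proof.} The \emph{Interpolation Lemma} says that a discrete family of regions, in which neighbors differ by a computably small volume, gives a sweepout with almost no increase in area. We construct a finite net in the space of regions of perimeter at most $A$ and join nearby members by simplices. Up to a small error, $\omega_p\le A$ exactly when a certain system of linear equations over $\BZ_2$, read off from this complex, has a solution. Colding, Gabai and Ketover \cite{CGK} used the components of a finite net of surfaces of bounded area to decide isotopy of Heegaard splittings. Here we need the higher cohomology of a net, and no constant factor may be lost in area.

For ii) we describe sweepouts by \emph{towers} of chains $c_0,c_1,\dots$, one in each dimension. Towers on small cubes multiply to give a tower on their union. The product is efficient only if each factor is efficient in all dimensions at once, whereas an optimal sweepout is efficient only in its top dimension. The \emph{Zoom Lemma} overcomes this. We push the low dimensional chains to where the outer part of the cube contains its full share of area, and then discard that part.

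Sweepouts and towers are defined in \S1. The Interpolation Lemma occupies \S2, and the two parts of Theorem \ref{main} are proved in \S3 and \S4.

\begin{remark}
We do not obtain a closed formula for $a(n)$, and the algorithms are far too slow to run in practice.
\end{remark}

\section{Sweepouts and towers}

Throughout $n\ge2$, and chains and cohomology have coefficients in $\BZ_2$.

\begin{definition}
A \emph{polyhedron} $P$ is a compact connected triangulated $n$-manifold, possibly with boundary, whose simplices are Euclidean with rational squared edge lengths. Let $P^\circ$ be the open flat manifold obtained by deleting the boundary and the $(n-2)$-skeleton.

For measurable $\Omega\subset P$ let $\partial^*\Omega$ be the set of points of $P^\circ$ at which $\Omega$ has neither density $0$ nor density $1$. Set $\Per(\Omega;U)=\mH^{n-1}(\partial^*\Omega\cap U)$ and $\Per(\Omega)=\Per(\Omega;P)$. For open $U$, $\Per(\Omega;U)$ is the total variation of $\chi_\Omega$ in $U\cap P^\circ$, and so is lower semicontinuous under $L^1$ convergence \cite{Fe}, \cite{AFP}.

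Let $\mC(P)$ be the space of sets of finite perimeter, modulo null sets, with the metric $\vol(\Omega\triangle\Omega')$. Let $\mC_A(P)$ be the subset where $\Per\le A$. Complementation is a free isometric involution $\nu$ of these spaces. Every other involution will also be called $\nu$.
\end{definition}

\begin{definition}
If $X$ is a metric space with a free involution, let $\lambda\in H^1(X/\nu)$ be the class of the double cover. A \emph{$p$-sweepout} is a continuous equivariant map $\Phi:X\to\mC(P)$, where $X$ is a finite simplicial complex with a free simplicial involution and $\lambda^p\ne0$. We require that $\Phi$ have \emph{no concentration}: the perimeter of $\Phi(x)$ in a ball of radius $r$ tends to $0$ with $r$, uniformly in $x$ and in the ball. The \emph{$p$-width} is
$$\omega_p(P)=\inf_\Phi\ \sup_{x\in X}\Per(\Phi(x)).$$
\end{definition}

\begin{remark}\label{smooth}
The same definition applies to a closed connected Riemannian manifold $M$. It is the usual one, because $\Omega\mapsto\partial\Omega$ is the nontrivial double cover of the space of mod $2$ boundaries with the flat topology \cite[\S5]{MN2}. An $L$-bi-Lipschitz homeomorphism $P\to M$ changes perimeters, and hence widths, by a factor of at most $L^{n-1}$. We say that $M$ is \emph{given by piecewise flat approximations} if for each rational $L>1$ we are supplied with a polyhedron that is $L$-bi-Lipschitz to $M$. Thus the smooth case of Theorem \ref{main} i) follows from the polyhedral case.
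\end{remark}

\begin{definition}
A \emph{tower of length $p\le\infty$} in $X$ is a sequence of singular chains $c_j\in C_j(X)$, $0\le j\le p$, such that $c_0$ is a sum of an odd number of points and
$$\partial c_j=(1+\nu)c_{j-1}\qquad(j\ge1).$$
If $X\subset\mC(P)$, the \emph{height} $h(c_j)$ is the supremum of $\Per$ on the support of $c_j$. The height of the tower is $\sup_jh(c_j)$.
\end{definition}

The next lemma is the classical description of Yang's index \cite{Ya}. For a simplicial complex it holds equally with simplicial chains.

\begin{lemma}\label{yang}
i) In a tower of finite length $p$, each $c_j$ projects to a cycle $z_j$ of $X/\nu$, with $[z_j]=\lambda^{p-j}\cap[z_p]$ and $\langle\lambda^j,z_j\rangle=1$.

ii) If $z$ is a $p$-cycle of $X/\nu$ with $\langle\lambda^p,z\rangle=1$, then every lift of $z$ is the top chain of a tower of length $p$.

In particular, $X$ contains a tower of length $p$ if and only if $\lambda^p\ne0$.
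\end{lemma}

\begin{proof}
The kernel of the projection $C_*(X)\to C_*(X/\nu)$ is $(1+\nu)C_*(X)$, which is isomorphic to $C_*(X/\nu)$. The resulting long exact sequence is the Gysin sequence, whose connecting map is cap product with $\lambda$. Thus if $c$ lifts a cycle $z$, then $\partial c=(1+\nu)c'$ for some $c'$, and any such $c'$ projects to a cycle representing $\lambda\cap[z]$. Both assertions follow by iteration.
\end{proof}

\begin{definition}
Let $\mN\subset\mC(P)$ be invariant and let $0<\delta<\vol(P)$. Let $R_\delta(\mN)$ be the simplicial complex whose simplices are the finite subsets of $\mN$ of diameter at most $\delta$. No simplex contains both a set and its complement, so $\nu$ acts freely.
\end{definition}

\begin{lemma}\label{discretize}
If there is a tower of finite length $p$ in $\mC(P)$, every point of whose support is within $\delta/4$ of a member of $\mN$, then $R_\delta(\mN)$ contains a simplicial tower of length $p$.
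\end{lemma}

\begin{proof}
Barycentric subdivision commutes with $\partial$ and $\nu$, so we may assume that all the singular simplices have diameter at most $\delta/2$. Move their vertices equivariantly to members of $\mN$ within distance $\delta/4$. The vertices of each singular simplex then span a simplex of $R_\delta(\mN)$. Replace the former by the latter, or by zero if a vertex is repeated.
\end{proof}

\section{Interpolation Lemma}

Passing from one cycle to a nearby one a small cell at a time is a technique of Almgren and Pitts \cite{Pi}, developed further in \cite{MN1} and \cite{Zh}. The device of choosing the cheapest competitor in each cell appears in Guth--Liokumovich \cite{GL}. We need computable constants, so we give a complete argument.

In \S2 and \S3, $C$ denotes a constant that can be computed from $P$. It may change from line to line. Embed $P$ linearly in a Euclidean space, sending its vertices to the standard basis. For $y\in P$ let $B(y,r)$ and $S(y,r)$ be the intersections of $P$ with the open Euclidean ball and the Euclidean sphere. Volumes and areas are still measured in the metric of $P$. On each simplex the two metrics differ by a known affine map, and the spheres are convex hypersurfaces. Hence
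\begin{enumerate}
\item[(a)] $\vol(B(y,r))\le Cr^n$ and $\mH^{n-1}(S(y',r')\cap B(y,r))\le Cr^{n-1}$;
\item[(b)] if $y_1,\dots,y_N$ is a maximal $r$-separated set in $P$, then the balls $B(y_i,r)$ cover $P$, and no point lies in more than $C$ of the balls $B(y_i,3r)$;
\item[(c)] $\int_r^{2r}\mH^{n-1}(Z\cap S(y,s))\,ds\le C\vol(Z\cap B(y,2r))$ for every Borel set $Z$.
\end{enumerate}

\begin{lemma}\label{spread}
Let $\Omega\in\mC_A(P)$ and $\eta,r>0$. There is a set $\Omega'$ such that
\begin{gather*}
\vol(\Omega\triangle\Omega')\le CAr^n/\eta,\qquad \Per(\Omega')\le A+CAr^{n-1}/\eta,\\
\Per(\Omega';B(y,2r))\le\eta+CAr^{n-1}/\eta\quad\text{for all }y.
\end{gather*}
\end{lemma}

\begin{proof}
Let $U$ be the union of those balls $B(y_i,3r)$ in which $\Omega$ has perimeter greater than $\eta$. By (b) there are at most $CA/\eta$ of them. Put $\Omega'=\Omega\setminus U$. Then $\partial^*\Omega'\subset(\partial^*\Omega\setminus U)\cup\partial U$, and (a) gives the first two estimates. For the third, $B(y,2r)$ lies in some $B(y_i,3r)$. That ball is either contained in $U$ or carries at most $\eta$ of the perimeter of $\Omega$.
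\end{proof}

\begin{definition}
The \emph{sandwich} $\mS$ between measurable sets $\Omega_-\subset\Omega_+$ consists of all $\Omega\in\mC(P)$ with $\Omega_-\subset\Omega\subset\Omega_+$. Its \emph{gap} is $\vol(\Omega_+\setminus\Omega_-)$. Write $\mS(A)=\mS\cap\mC_A(P)$.
\end{definition}

\begin{lemma}\label{sandwich}
Suppose that $\mS$ has gap at most $\gamma$ and has a member whose perimeter in every ball of radius $2r$ is at most $\eta$. Then for every $A$ the inclusion
$$\mS(A)\longrightarrow\mS\bigl(A+2\eta+C(\gamma/r+r^{n-1})\bigr)$$
is null-homotopic, by a homotopy taking families with no concentration to families with no concentration.
\end{lemma}

\begin{proof}
Let $Z$ be the set of points of $P^\circ$ that are neither points of density $1$ of $\Omega_-$ nor points of density $0$ of $\Omega_+$. Then $\vol(Z)\le\gamma$, and $\partial^*\Omega\subset Z$ for every $\Omega\in\mS$. By (b) and (c) there are radii $r_i\in(r,2r)$ such that $W=\bigcup_i S(y_i,r_i)$ satisfies $\mH^{n-1}(Z\cap W)\le C\gamma/r$. Thus
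\begin{equation}\label{walls}
\Per(\Omega;W)\le C\gamma/r\qquad\text{for every }\Omega\in\mS.
\end{equation}
Put $B_i=B(y_i,r_i)$ and $Q_i=B_i\setminus(W\cup B_1\cup\dots\cup B_{i-1})$. The $Q_i$ are open and partition $P\setminus W$. The infimum of $\Per(\,\cdot\,;Q_i)$ over $\mS$ is at most $\eta$. Choose $G_i\in\mS$ realizing it to within $\eta/N$, and let $G=\bigcup_i(G_i\cap Q_i)\in\mS$.

For $t\in[i-1,i]$, $1\le i\le N$, set
\begin{gather*}
E_t=B_1\cup\dots\cup B_{i-1}\cup B(y_i,(t-i+1)r_i),\\
H_t(\Omega)=(G\cap E_t)\cup(\Omega\setminus E_t).
\end{gather*}
Then $H_t(\Omega)\in\mS$ depends continuously on $(t,\Omega)$, with $H_0(\Omega)=\Omega$ and $H_N(\Omega)=G$. On $Q_j$ it agrees with $G_j$ if $j<i$, and with $\Omega$ if $j>i$. So in each $Q_j$, $j\ne i$, its perimeter exceeds that of $\Omega$ by at most $\eta/N$. In $Q_i$ its boundary lies in the union of $\partial^*\Omega$, $\partial^*G_i$ and one sphere, so the excess there is at most $\eta+\eta/N+Cr^{n-1}$. Adding \eqref{walls}, applied to $H_t(\Omega)$, gives the stated bound.

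Finally, for a ball $B$ of radius $s$, (a) gives
$$\Per(H_t(\Omega);B)\le\Per(\Omega;B)+\Per(G;B)+CNs^{n-1}.$$
As $\Per(G;\,\cdot\,)$ is a finite measure without atoms on a compact space, the last two terms tend to $0$ with $s$, uniformly in $B$.
\end{proof}

\begin{lemma}\label{interpolation}
(\textbf{Interpolation Lemma}) Given $P$, $p$ and rationals $A,\epsilon>0$, one can compute $\delta>0$ with the following property. If $\mN\subset\mC_A(P)$ is invariant and $R_\delta(\mN)$ contains a simplicial tower of length $p$, then $\omega_p(P)\le A+\epsilon$.
\end{lemma}

\begin{proof}
Let $C$ be valid for both preceding lemmas and let $\eta=\epsilon/(5p+1)$. For $r>0$ put $\delta=r^n$ and $\gamma=pr^n(1+2CA/\eta)$. Since $n\ge2$, we can find a rational $r$ with
$$\delta<\vol(P),\qquad CAr^{n-1}/\eta\le\eta,\qquad C(\gamma/r+r^{n-1})\le\eta.$$
Let $X$ be the smallest invariant subcomplex of $R_\delta(\mN)$ containing the tower. It is finite of dimension $p$, and $\lambda^p\ne0$. We construct $\Phi:X\to\mC(P)$ on one simplex of each pair $\{\sigma,\nu\sigma\}$, and define it on the other by equivariance.

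On vertices let $\Phi$ be given by Lemma \ref{spread}. Then $\Phi(v)$ has perimeter at most $A+\eta$, and at most $2\eta$ in every ball of radius $2r$. For a simplex $\sigma$ let $\mS_\sigma$ be the sandwich between $\bigcap_{v\in\sigma}\Phi(v)$ and $\bigcup_{v\in\sigma}\Phi(v)$. Its gap is at most $\gamma$, and $\mS_\tau\subset\mS_\sigma$ for every face $\tau$ of $\sigma$.

We arrange inductively that each $j$-simplex $\sigma$ maps into $\mS_\sigma(A+\eta+5j\eta)$ with no concentration. If this holds for the proper faces of $\sigma$, then Lemma \ref{sandwich}, with $2\eta$ in place of $\eta$, extends $\Phi$ from $\partial\sigma$ to $\sigma$ at a cost of at most $5\eta$. The result is a $p$-sweepout with all perimeters at most $A+\epsilon$.
\end{proof}

\begin{corollary}\label{towerwidth}
i) If $\beta<\omega_p(P)$, then some invariant open neighborhood of $\mC_\beta(P)$ in $\mC(P)$ contains no tower of length $p$.

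ii) $\omega_p(P)$ is the infimum of the heights of the towers of length $p$ in $\mC(P)$, and it is finite.
\end{corollary}

\begin{proof}
For i) we may assume that $\beta\ge0$. Choose rationals $A>\beta$ and $\epsilon>0$ with $A+\epsilon<\omega_p(P)$. By Lemmas \ref{discretize} and \ref{interpolation}, applied with $\mN=\mC_\beta(P)$, the open $\delta/4$-neighborhood will do.

By i), every tower of length $p$ has height at least $\omega_p(P)$. By Lemma \ref{yang}, the image of every $p$-sweepout contains such a tower. For finiteness, let $f:P\to\BR$ be linear on simplices with distinct values at the vertices. Its level sets have uniformly bounded area. On the unit sphere $S^p$ of real polynomials $g$ in one variable of degree at most $p$, the map $g\mapsto\{g\circ f>0\}$ is continuous and equivariant, and has bounded perimeter.
\end{proof}

\section{Computing the widths}

Call a subset of $P$ \emph{rational} if it is a finite union of convex cells whose vertices have rational barycentric coordinates. Volumes and perimeters of rational sets are algebraic numbers, and can be computed and compared exactly.

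\begin{lemma}\label{net}
Given $P$ and rationals $A,\epsilon,\delta>0$, one can construct a finite invariant family $\mN\subset\mC_{A+\epsilon}(P)$ of rational sets such that every $\Omega\in\mC_A(P)$ is within $\delta$ of a member of $\mN$.
\end{lemma}

\begin{proof}
We make De Giorgi's approximation by smoothing and slicing effective. Choose rationals $s\in(0,1/2)$ and $\gamma>0$ with
$$\frac{A+\gamma}{1-2s}<A+\epsilon,\qquad\frac\gamma s\le\delta.$$
Order the vertices of $P$ and take the $m$-fold edgewise subdivision. Its $n$-simplices are copies, scaled by $1/m$, of finitely many shapes that do not depend on $m$. Let $\mathcal U_m$ be the finite set of functions that are linear on these simplices and take vertex values in $\{0,m^{-2},2m^{-2},\dots,1\}$.

\smallskip
\noindent\emph{Claim.} One can compute $m$ such that for every $\Omega\in\mC_A(P)$ some $u\in\mathcal U_m$ satisfies $\int|\nabla u|\le A+\gamma$ and $\int|u-\chi_\Omega|\le\gamma$.
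\smallskip

First suppose that $P$ is closed. Let $\psi(x)$ be the $n$-th largest barycentric coordinate of $x$. This function is $C$-Lipschitz, it vanishes exactly on the $(n-2)$-skeleton, and $\vol\{\psi\le2\rho\}\le C\rho^2$. Let
$$f=\min\{1,\max\{0,\psi/\rho-1\}\}\cdot\chi_\Omega.$$
Then $|Df|(P^\circ)\le A+C\rho$ and $\int|f-\chi_\Omega|\le C\rho^2$. The support of $f$ is at distance at least $\rho/C$ from the skeleton. Let $\tau$ be less than a tenth of $\rho/C$. Let $\kappa_\tau$ be a fixed nonnegative radial mollifier, scaled to have radius $\tau$. Put
$$f_\tau(x)=\int_{T_xP^\circ}f(\exp_xv)\,\kappa_\tau(v)\,dv$$
if $x$ is more than $\tau$ from the skeleton, and $f_\tau(x)=0$ otherwise.

Since $P^\circ$ is flat, this is locally a Euclidean convolution. Its kernel at $(x,y)$ is the sum of $\kappa_\tau$ over the geodesics from $x$ to $y$. So the kernel is symmetric, and has integral $1$ in $x$ for each $y$ in the support of $f$. The usual estimates therefore hold:
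$$\int|\nabla f_\tau|\le|Df|(P^\circ),\qquad\int|f_\tau-f|\le\tau\,|Df|(P^\circ),$$
together with $0\le f_\tau\le1$, $|\nabla f_\tau|\le C/\tau$ and $|\nabla^2f_\tau|\le C/\tau^2$.

Let $u\in\mathcal U_m$ be obtained by rounding the values of $f_\tau$ at the vertices. For $\tau\le1$, both $|u-f_\tau|$ and $|\nabla u-\nabla f_\tau|$ are at most $C/(m\tau^2)$. None of these bounds depends on $\Omega$. Choosing $\rho$, then $\tau$, then $m$ proves the Claim for closed $P$.

If $P$ has boundary, form $f_\tau$ on the double of $P$ from the double of $\Omega$, whose perimeter is $2\Per(\Omega)$. The construction commutes with the reflection, so its restriction to $P$ satisfies the same estimates. This proves the Claim.

Now list the $u\in\mathcal U_m$ with $\int|\nabla u|\le A+\gamma$. For each, the coarea formula shows that $\Per\{u>t\}<A+\epsilon$ for a set of $t\in(s,1-s)$ of positive measure. This perimeter is continuous in $t$ away from the vertex values, so a search finds a rational such $t$, say $t_u$. Let $\mN$ consist of the sets $\{u>t_u\}$ and their complements. If $u$ is as in the Claim, then $|u-\chi_\Omega|\ge s$ on $\Omega\triangle\{u>t_u\}$. Hence this set has volume at most $\gamma/s\le\delta$.
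\end{proof}

\noindent\emph{Proof of Theorem \ref{main} i).} For a rational $A>0$ perform the following test. Compute the $\delta$ of Lemma \ref{interpolation}, with $A+\epsilon$ in place of $A$. Construct the net $\mN$ of Lemma \ref{net}, with $\delta/4$ in place of $\delta$. Decide whether the finite complex $R_\delta(\mN)$ contains a simplicial tower of length $p$. This last step is the solution of a finite system of linear equations over $\BZ_2$.

If there is a tower, then $\omega_p(P)\le A+2\epsilon$ by Lemma \ref{interpolation}. Conversely, if $\omega_p(P)<A$, then there is a tower, by Corollary \ref{towerwidth} and Lemma \ref{discretize}. Run the test for $A=\epsilon,2\epsilon,\dots$. It eventually succeeds because $\omega_p(P)$ is finite, and at the first success
$$A-\epsilon\le\omega_p(P)\le A+2\epsilon.$$
Replacing $\epsilon$ by $\epsilon/2$ gives the required accuracy. The smooth case follows by Remark \ref{smooth}.\qed

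\section{Computing the Weyl constant}

In this section $C$ denotes a constant that can be computed from $n$. Let $I=[0,1]^n$ and $T=\BR^n/\BZ^n$, and set
$$a_q=\omega_q(I)\,q^{-1/n}\qquad(q\ge1).$$
We use \eqref{weyl} only for $M=T$.

We first recall the polynomial sweepouts of \cite{Gr}, \cite{Gu}. Order the monomials in $n$ variables by degree, and let $S^j$ be the unit sphere in the span of the first $j+1$. For $j\ge1$ these have degree at most $n\lceil j^{1/n}\rceil\le2nj^{1/n}$. The map $\Sigma(g)=\{g>0\}\cap I$ is continuous and equivariant on each $S^j$. Counting zeros on lines parallel to the axes gives
\begin{equation}\label{crude}
\Per(\Sigma(g))\le2n^2j^{1/n}\quad(g\in S^j),\qquad\text{and so}\qquad0\le a_j\le2n^2.
\end{equation}

The next two lemmas refine the Lusternik--Schnirelmann inequality of \cite{Gr}, \cite{Gu}, \cite{LMN} so as to control a whole tower.

\begin{lemma}\label{avoid}
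Let $c_0,\dots,c_L$ be a tower in $X$ and let $1\le q\le L$. Suppose that the closed invariant set $B\subset X$ has an invariant open neighborhood $V$ containing no tower of length $q$. Then $X$ contains a tower $c'_0,\dots,c'_L$ such that $(1+\nu)c'_L=(1+\nu)c_L$ and $c'_0,\dots,c'_{L-q}$ are disjoint from $B$.
\end{lemma}

\begin{proof}
By Lemma \ref{yang}, $\lambda^q$ vanishes on $V/\nu$, so it comes from $H^q(X/\nu,V/\nu)$. Excising $B/\nu$, we see that $\lambda^q\cap[z_L]=[z_{L-q}]$ is represented by a cycle $z'$ in $(X\setminus B)/\nu$. Since $\langle\lambda^{L-q},z'\rangle=1$, there is a tower $c'_0,\dots,c'_{L-q}$ in $X\setminus B$ whose top chain lifts $z'$. As $z'$ and $z_{L-q}$ are homologous in $X/\nu$,
$$c'_{L-q}=c_{L-q}+\partial b+(1+\nu)e$$
for some chains $b$ and $e$ in $X$. Put $c'_{L-q+1}=c_{L-q+1}+(1+\nu)b$, and $c'_j=c_j$ for larger $j$. Because $(1+\nu)^2=0$, we have $\partial c'_{L-q+1}=(1+\nu)c'_{L-q}$, and $(1+\nu)c'_j=(1+\nu)c_j$ for all $j>L-q$.
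\end{proof}

\begin{lemma}\label{share}
Let $P$ be a cube or a flat torus tiled by unit cubes, whose interiors are $Q_1,\dots,Q_N$ in any order. Let $\beta<\omega_q(I)$. If $\mC_A(P)$ contains a tower of length $Nq$, then it contains one such that, for each $i$, every set $\Omega$ in the support of $c_0,\dots,c_{(N-i)q}$ satisfies $\Per(\Omega;Q_i)>\beta$.
\end{lemma}

\begin{proof}
Let $B_i=\{\Omega\in\mC_A(P):\Per(\Omega;Q_i)\le\beta\}$. This set is closed and invariant. Restriction to $Q_i$ is a continuous equivariant map to $\mC(I)$, so by Corollary \ref{towerwidth} i), $B_i$ has an invariant open neighborhood containing no tower of length $q$.

For $i=1,\dots,N$ in turn, apply Lemma \ref{avoid} to the chains $c_0,\dots,c_{(N-i+1)q}$, with
$$X=\mC_A(P)\setminus(B_1\cup\dots\cup B_{i-1}),\qquad B=X\cap B_i.$$
The image of the top chain under $1+\nu$ is unchanged, so the new chains form a tower together with the higher ones.
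\end{proof}

\begin{corollary}\label{lower}
For all positive integers $k$ and $q$ we have $a_q\le a_{k^nq}\le a(n)$.
\end{corollary}

\begin{proof}
In Lemma \ref{share}, any point of $c_0$ shows that $A>N\beta$. Hence $\omega_{Nq}(P)\ge N\omega_q(I)$. Take for $P$ the cube or the torus of side $k$, and rescale. This shows that $\omega_{k^nq}(I)$ and $\omega_{k^nq}(T)$ are both at least $k\,\omega_q(I)$. The first inequality says that $a_q\le a_{k^nq}$. Letting $k\to\infty$ in the second gives $a_q\le a(n)$ for every $q$.
\end{proof}

\begin{lemma}\label{zoom}
(\textbf{Zoom Lemma}) Let $J=k^nq$ and suppose that $a_J-a_q\le k^{-n}$. Then $\mC(I)$ contains a tower of length $J$ with
$$h(c_j)\le a_J\,j^{1/n}+Cq^{1/n}\qquad\text{for all }0\le j\le J.$$
\end{lemma}

\begin{proof}
Write $b=a_J$ and $K=[0,k]^n$. By scaling, $\omega_J(K)=bk^nq^{1/n}$. Put
$$A=(bk^n+1)q^{1/n},\qquad\beta=(b-2k^{-n})q^{1/n}.$$
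Then $X=\mC_A(K)$ contains a tower of length $J$, and $\beta<\omega_q(I)$ by hypothesis.

For $1\le i\le k$, let $U_i\subset X$ consist of the sets having perimeter greater than $\beta$ in the interior of each of the $k^n-i^n$ unit cubes outside $[0,i]^n$. These sets are open and invariant, and $U_1\subset\dots\subset U_k=X$. If $\Omega\in U_i$, then
\begin{equation}\label{inner}
\Per(\Omega;(0,i)^n)\le A-(k^n-i^n)\beta\le(bi^n+3)q^{1/n}.
\end{equation}
Order the unit cubes so that, for every $i$, those outside $[0,i]^n$ come first. Lemma \ref{share} gives a tower $\tilde c_0,\dots,\tilde c_J$ in $X$ such that $\tilde c_j$ lies in $U_i$ whenever $j\le i^nq$. Let $F_i\subset U_i$ be the union of the supports of these chains and their images under $\nu$. The $F_i$ are compact and increasing.

For $1\le i<k$ choose a continuous invariant function $\phi_i:X\to[0,1]$ equal to $0$ on $F_i$ and to $1$ outside $U_i$. Define $\ell=1+\sum_i\phi_i:X\to[1,k]$. It has two properties.

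\smallskip
1) $\ell\le i$ on $F_i$, because $\phi_{i'}$ vanishes there for all $i'\ge i$.

2) $\Omega\in U_{\lceil\ell(\Omega)\rceil}$ for every $\Omega\in X$. Indeed, if $i$ is least with $\Omega\in U_i$, then $\phi_{i'}(\Omega)=1$ for all $i'<i$, so that $\ell(\Omega)\ge i$.
\smallskip

Define a continuous equivariant map $\zeta:X\to\mC(I)$ by
$$\zeta(\Omega)=\ell^{-1}\cdot\bigl(\Omega\cap[0,\ell]^n\bigr),\qquad\ell=\ell(\Omega).$$
By 2) and \eqref{inner},
$$\Per(\zeta(\Omega))\le\frac{b(\ell+1)^n+3}{\ell^{n-1}}\,q^{1/n}\le\bigl(b\ell+(2^n-1)b+3\bigr)q^{1/n}.$$
By 1), $\ell\le(j/q)^{1/n}+1$ on the support of $\tilde c_j$. Therefore the tower $c_j=\zeta_*\tilde c_j$ has $h(c_j)\le bj^{1/n}+(2^nb+3)q^{1/n}$. Finally $b\le2n^2$ by \eqref{crude}.
\end{proof}

Above dimension $J$ a bound of the right order will be enough.

\begin{lemma}\label{extend}
A tower in $\mC(I)$ of finite length $J\ge1$ and height at most $A$ extends to an infinite tower with $h(c_j)\le A+1+2n^2j^{1/n}$ for $j>J$.
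\end{lemma}

\begin{proof}
Assemble the singular simplices of the tower, their images under $\nu$, and all their faces into a finite $\Delta$-complex $X$ of dimension $J$. It has a free involution and an equivariant map $\Phi:X\to\mC_A(I)$, and the given tower is the image of a tower in $X$. As $S^J$ is $(J-1)$-connected, there is an equivariant map $g:X\to S^J$.

For $j\ge J$ let $Y_j$ be the mapping cylinder of $g:X\to S^j$. Map $Y_j$ equivariantly to $\mC(I)$ as follows. On $S^j$ use $\Sigma$. Send $(x,t)\in X\times[0,1]$ to the set that agrees with $\Sigma(g(x))$ where the first coordinate is less than $t$, and with $\Phi(x)$ elsewhere. By \eqref{crude}, all perimeters on $Y_j$ are at most $A+1+2n^2j^{1/n}$.

For $j>J$ we have $H_{j-1}(Y_j)=H_{j-1}(S^j)=0$. So we can inductively choose a chain $c_j$ in $Y_j$ bounded by the cycle $(1+\nu)c_{j-1}$. The images of these chains give the extension.
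\end{proof}

\begin{lemma}\label{product}
Let $c_0,c_1,\dots$ be an infinite tower in $\mC(I)$. For positive integers $s$ and $p$, with $N=s^n$,
$$\omega_p(T)\le ns+s^{1-n}\max_{j_1+\dots+j_N\le p}\ \sum_{i=1}^Nh(c_{j_i}).$$
\end{lemma}

\begin{proof}
Tile $T$ by $N$ cubes of side $1/s$. The walls have total area $ns$. Placing a rescaled set in each cube gives a continuous equivariant map $\mC(I)^N\to\mC(T)$. The image of $(\Omega_1,\dots,\Omega_N)$ has perimeter at most $ns+s^{1-n}\sum_i\Per(\Omega_i)$.

Let $W$ be the standard free resolution of $\BZ_2$ over the group ring of $\{1,\nu\}$. It has one generator $e_j$ in each degree, and $\partial e_j=(1+\nu)e_{j-1}$. An infinite tower in $X$ is the same as an equivariant, augmentation preserving chain map $W\to C_*(X)$. With the diagonal action, $W^{\otimes N}$ is also a resolution of $\BZ_2$. So there is an equivariant, augmentation preserving chain map $W\to W^{\otimes N}$. Consider the composition
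$$W\to W^{\otimes N}\to C_*(\mC(I))^{\otimes N}\to C_*(\mC(I)^N)\to C_*(\mC(T)).$$
The third arrow is the cross product, which is natural and hence equivariant. The composition is thus a tower in $\mC(T)$. Its $j$-th chain is a sum of images of products $\nu^{\epsilon_1}c_{j_1}\times\dots\times\nu^{\epsilon_N}c_{j_N}$ with $\sum j_i=j$ and $\epsilon_i\in\{0,1\}$. Now apply Corollary \ref{towerwidth} ii).
\end{proof}

\begin{lemma}\label{upper}
Let $m\ge2$, $k=m^2$ and $J=k^nq$. If $a_J-a_q\le k^{-n}$, then $a(n)\le a_J+C/m$.
\end{lemma}

\begin{proof}
The tower of the Zoom Lemma has height at most $CJ^{1/n}$. Extend it by Lemma \ref{extend}. For $j>J$ we get $h(c_j)\le Cj^{1/n}\le CjJ^{1/n-1}$. Hence for all $j\ge0$,
$$h(c_j)\le F(j):=a_J\,j^{1/n}+Cq^{1/n}+CjJ^{1/n-1}.$$
The function $F$ is concave and increasing. Put $q'=m^nq$, and apply Lemma \ref{product} with $p=s^nq'$. This gives
$$\omega_p(T)\le ns+sF(q').$$
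Divide by $p^{1/n}=s(q')^{1/n}$, and use $q/q'=q'/J=m^{-n}$ and $q'\ge m^n$. We obtain
$$\omega_p(T)\,p^{-1/n}\le\frac nm+a_J+\frac Cm+\frac C{m^{n-1}}.$$
As $s\to\infty$, the left side tends to $a(n)$ by \eqref{weyl}.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main} ii).} Given $m\ge2$, let $k=m^2$, $L=2n^2k^n$ and $q_i=k^{ni}$. By Corollary \ref{lower} and \eqref{crude},
$$0\le a_{q_0}\le a_{q_1}\le\dots\le a_{q_L}\le2n^2.$$
So $a_{q_{i+1}}-a_{q_i}\le k^{-n}$ for some $i<L$. Corollary \ref{lower} and Lemma \ref{upper} now give
$$a_{q_L}\le a(n)\le a_{q_{i+1}}+C/m\le a_{q_L}+C/m.$$
Since $q_L=m^{4n^3m^{2n}}$, this is the stated inequality. To find $a(n)$ to within $\epsilon$, choose $m$ with $C/m\le\epsilon/2$, and use part i) to compute $a_{q_L}$ to within $\epsilon/2$.\qed

\end{document}
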